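\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dec}[1]{\overline{#1}}
\newcommand{\din}{\mathit{in}}
\newcommand{\dout}{\mathit{out}}

\title{A Short Proof that B-ESG Rewriting is Admissible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An infinite family of string diagrams can often be described by a context-free
graph grammar, and an equation between two families by a span of grammars.
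Zamdzhiev proved that double-pushout rewriting of his B-ESG grammars is sound
for this interpretation: the result is again a well-formed grammar, and each of
its instances is reached from the corresponding instance of the original grammar
by concrete instances of the rule.

We give a short and elementary proof of this theorem under the same hypotheses.
The matching conditions divide the nonterminal labels between the rule and its
context, so that edges of one part never meet connection instructions of the
other. Well-formedness can then be checked on each part separately, and a single
induction splits every derived graph into a fixed context and disjoint instances
of the rule.
\end{abstract}

\section{Introduction}

String diagrams are a graphical syntax for the morphisms of a monoidal
category~\cite{js}. For the purposes of computation they can be stored as
\emph{string graphs}, and an equation is then applied by double-pushout (DPO)
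rewriting~\cite{dk}. Many useful equations, however, come in infinite families. A
typical one replaces a clique on $n$ nodes by a star on $n$ nodes, for every $n$.
Kissinger and Zamdzhiev~\cite{kz} introduced \emph{B-ESG grammars} to give such
families a finite description.

In his thesis~\cite{thesis}, Zamdzhiev showed how to apply one family of
equations to a whole family of diagrams. A span of grammars
$G_L\leftarrow G_I\rightarrow G_R$ is matched into a host grammar $G_H$, and a
DPO step on the grammars themselves produces a new grammar $G_M$. His main
theorem~\cite[\S5.4.3]{thesis} has two parts. First, $G_H$ and $G_M$ form a
\emph{rewrite pattern}, that is, a well-formed equation between families.
Second, this pattern is \emph{admissible}: each of its instances follows from
instances of the rule.

The original proof shows that DPO rewriting commutes with graph substitution.
For this it must carry the matching conditions through substitutions and through
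reversed rewrites. It then locates the rule instances in derivation trees,
extends their matches to the whole graph, and shows that decoding preserves
pushouts. A further series of lemmas establishes the structure of $G_M$.

Our proof starts from the pushout complement $G_K$, which is the part of the host
that the rewrite leaves alone. It is itself a grammar, and any derivation of
$G_H$ can be run in it. The key point is that \emph{in $G_K$, nothing is attached
to a nonterminal label of the rule}. Thus $G_K$ and the rule do not interfere,
and every derivation produces graphs
\[
H=K\cup L_1\cup\dots\cup L_n,\qquad M=K\cup R_1\cup\dots\cup R_n
\]
in $G_H$ and $G_M$. Here $K$ is the graph produced by $G_K$, and the pairs
$(L_j,R_j)$ are disjoint instances of the rule. The rewrite sequence can be read
off from these equations. We need no derivation trees, no confluence or
associativity of substitution, and no theory of adhesive categories.

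Section~\ref{sec:background} gives the definitions.
Section~\ref{sec:normal} proves two lemmas about a single grammar, and
Section~\ref{sec:rewriting} proves the main result, Theorem~\ref{thm:main}. We
take definitions from~\cite{thesis}, but none of its results. Earlier work is
discussed in Section~\ref{sec:related}.

\section{Background}\label{sec:background}

The notions in this section are those of~\cite{thesis}, which follows~\cite{er}
for graph grammars. We write monomorphisms as inclusions, and we introduce a few
words (item, type, trigger, fire, feed, skeleton) to shorten the statements.

\subsection{String graphs}

Fix finite alphabets of vertex labels and edge labels. A vertex label is a
\emph{node} label, a \emph{wire} label or a \emph{nonterminal} label; the first
two kinds are \emph{terminal}. Some edge labels are designated as \emph{encoding}
labels. A \emph{graph} has a finite set of vertices $v$ with labels $\lambda(v)$,
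and a set of edges $(v,\gamma,w)$, where $v\neq w$ and $\gamma$ is an edge label.
Unions and intersections are taken on vertices and edges separately.

\begin{definition}[String graphs and their rewrites]\label{def:string}
A \emph{string graph} is a graph with terminal labels in which no edge joins two
node-vertices, and each wire-vertex has at most one incoming and at most one
outgoing edge. An \emph{input} is a wire-vertex without an incoming edge, and an
\emph{output} is one without an outgoing edge.

A \emph{string graph rewrite rule} is a span $s=(L\supseteq I\subseteq R)$ of
string graphs. Here $L$ and $R$ have the same inputs, the same outputs and no
isolated wire-vertices, and $I$ is the edgeless graph on these inputs and
outputs. We write $F\leadsto_s F'$ if, up to renaming, there is a graph $C$ with
\[
F=C\cup L,\qquad F'=C\cup R,\qquad C\cap L=I=C\cap R .
\]
\end{definition}

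This is the usual DPO step with an injective match. Indeed, pushouts of labelled
multigraphs are computed componentwise, and a square of inclusions of sets is a
pushout exactly when it consists of two sets, their intersection and their union.

\subsection{B-edNCE grammars}

An \emph{extended graph} is a graph with a set of \emph{(connection)
instructions} $(\sigma,\beta,\gamma,x,d)$. Here $\sigma$ is a vertex label,
$\beta$ and $\gamma$ are edge labels, $d\in\{\din,\dout\}$, and $x$ is the vertex
to which the instruction is \emph{attached}.

\begin{definition}[Items, types and triggers]
The \emph{items} at a vertex $x$ are the edges incident to $x$ and the
instructions attached to $x$. Each has a \emph{type} at $x$:
\[
(w,\gamma,x)\mapsto(\lambda(w),\gamma,\din),\qquad
(x,\gamma,w)\mapsto(\lambda(w),\gamma,\dout),\qquad
(\sigma,\beta,\gamma,x,d)\mapsto(\sigma,\gamma,d).
\]
The \emph{trigger} of the instruction $(\sigma,\beta,\gamma,x,d)$ is
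$(\sigma,\beta,d)$. The \emph{context} of $x$ is the set of types of its items.
The \emph{degree} of $x$ is the pair that counts its items of direction $\din$
and its items of direction $\dout$.
\end{definition}

\begin{definition}[Substitution]
Let $v$ be a vertex of a graph $A$, and let $D$ be an extended graph disjoint
from $A$. An edge $e$ at $v$ \emph{fires} an instruction
$c=(\sigma,\beta,\gamma,x,d)$ of $D$ if the type of $e$ at $v$ is the trigger of
$c$. The graph $A[v/D]$ is obtained by deleting $v$ and its edges, adding the
vertices and edges of $D$, and adding a \emph{bridge} for each such pair $(e,c)$.
This bridge joins $x$ to the end of $e$ other than $v$, and has the same type at
$x$ as $c$.
\end{definition}

A \emph{grammar} consists of a nonterminal \emph{initial label} and finitely many
\emph{productions} $X\to D$, where $X$ is a nonterminal label and the
\emph{bodies} $D$ are disjoint extended graphs. The vertices, edges and
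instructions of a grammar are those of its bodies. A \emph{derivation} starts
from a single vertex with the initial label. Each step replaces a vertex labelled
$X$ by a fresh copy of the body of an $X$-production. The graphs obtained are the
\emph{sentential forms}. A derivation is \emph{concrete} if no nonterminal vertex
remains.

A grammar is \emph{B-edNCE} if none of its edges joins two nonterminal vertices
and the label $\sigma$ is terminal in all of its instructions. Nonterminal
vertices are then never adjacent in a sentential form. Hence \emph{the edges at a
nonterminal vertex do not change between its creation and its replacement}.

\begin{definition}[Normal form]
A B-edNCE grammar is in \emph{normal form} if it is
\begin{itemize}
\item \emph{reduced}: each production is used in some concrete derivation;
\item \emph{context consistent}: the context of a nonterminal vertex in a
sentential form depends only on its label;
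\item \emph{neighbourhood preserving}: in each derivation step, each edge at the
replaced vertex fires some instruction;
\item \emph{free of useless instructions}: each instruction is fired in some
concrete derivation.
\end{itemize}
The normal form is \emph{proper} if no wire-vertex of the grammar has degree
$(0,0)$.
\end{definition}

\subsection{B-ESG grammars}

In a grammar, an item at a nonterminal vertex $x$ \emph{feeds} an instruction $c$
if $c$ belongs to a $\lambda(x)$-production and the trigger of $c$ is the type of
that item at $x$.

\begin{definition}[B-ESG grammar]
A B-edNCE grammar is a \emph{B-ESG grammar} if the following hold.
\begin{description}
\item[N1] Edges between node-vertices have encoding labels.
\item[N2] If $\sigma$ and $\lambda(x)$ are node labels in an instruction
$(\sigma,\beta,\gamma,x,d)$, then $\gamma$ is an encoding label.
\item[W1] Each wire-vertex has at most one item in each direction.
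\item[W2] No two instructions of one production have the same trigger
$(\sigma,\beta,d)$ with $\sigma$ a wire label.
\item[WC] (Wire-consistency.) There are no instructions $c_1,\dots,c_k$, with
$k\geq1$, such that two distinct items at one nonterminal vertex feed $c_1$, each
$c_i$ with $i<k$ feeds $c_{i+1}$, and $c_k$ is attached to a wire-vertex.
\end{description}
Its \emph{production inputs} are its wire-vertices with no item of direction
$\din$, and its \emph{production outputs} are those with no item of direction
$\dout$.
\end{definition}

\begin{remark}
The wording of WC in~\cite[\S4.2]{thesis} can be read as starting at $k=2$. The
proofs there use the case $k=1$ as well, and it is needed: otherwise two edges
may fire one instruction at a wire-vertex, and the result is not a string graph.
We use this case only in Lemma~\ref{lem:string}, to show that certain graphs are
string graphs. The rest of our argument is valid under either reading.
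\end{remark}

All B-ESG grammars below come with one fixed \emph{decoding system}, which we
omit from the notation. To each encoding label and each ordered pair of node
labels, it assigns a string graph that contains two distinguished node-vertices
with those labels and has no inputs, outputs or encoding edges. The
\emph{decoding} $\dec A$ of a graph $A$ replaces each encoding edge between
node-vertices by a copy of the assigned graph, glued along the ends of the edge.
We name the new vertices after the edge they replace. Every new edge has a new
endpoint, so each new vertex or edge determines the edge it came from. Therefore
\begin{equation}\label{eq:decode}
\dec{A\cup A'}=\dec A\cup\dec{A'},\qquad \dec{A\cap A'}=\dec A\cap\dec{A'} .
\end{equation}

\subsection{Patterns, rules and rewrites}

The \emph{skeleton} of a grammar consists of its initial label and its
productions, of which we retain only the left-hand sides and the labelled
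nonterminal vertices. Two grammars form a \emph{correspondence} in the sense
of~\cite{thesis} when, after renaming, they have the same skeleton. A derivation
is a sequence of choices in the skeleton, so it can be \emph{run} in both
grammars. In doing so we give the same fresh name to the copies of a shared
vertex.

\begin{definition}[B-ESG rewrite pattern]
A \emph{B-ESG rewrite pattern} is a pair of B-ESG grammars in proper normal form
with the same skeleton, such that corresponding productions admit
label-preserving bijections between their production inputs and between their
production outputs. An \emph{instantiation} is the pair of graphs obtained by
running one concrete derivation in both grammars and decoding the results.
\end{definition}

\begin{definition}[B-ESG rewrite rule]
A \emph{B-ESG rewrite rule} is a span $B=(G_L\supseteq G_I\subseteq G_R)$ of
grammars with the same skeleton, subject to the following conditions. The
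grammars $G_L$ and $G_R$ are B-ESG grammars in proper normal form, with the same
production inputs and the same production outputs. These are exactly the terminal
vertices of $G_I$, and $G_I$ has no edges or instructions.

Running one derivation in the three grammars gives an \emph{instance}
$L\supseteq I\subseteq R$. The \emph{language} $L(B)$ consists of the spans
$\dec L\supseteq I\subseteq\dec R$ that arise from concrete derivations.
\end{definition}

\begin{definition}[B-ESG rewrite]\label{def:rewrite}
Let $B$ be a B-ESG rewrite rule with initial label $S$, and let $G_H$ be a B-ESG
grammar in proper normal form. An inclusion $G_L\subseteq G_H$ of productions and
their bodies is a \emph{saturated matching} if the following hold.
\begin{description}
\item[M1] (Production saturation.) An edge of $G_H$ lies in $G_L$ if it is
incident to a nonterminal vertex of $G_L$, or to a vertex of $G_L$ outside $G_I$.
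A production of $G_L$ has the same instructions in $G_H$ as in $G_L$.
\item[M2] (Production branching.) If one $X$-production of $G_H$ lies in $G_L$,
then all do.
\item[M3] (Initiality.) The initial label of $G_H$ is $S$, or labels no vertex of
$G_L$.
\item[M4] (Nonterminal covering.) A nonterminal vertex of $G_H$ outside $G_L$
whose label occurs in $G_L$ has label $S$.
\end{description}
A \emph{B-ESG rewrite} $G_H\leadsto_B G_M$ consists of a saturated matching and
grammars $G_K$ and $G_M$, with the initial label of $G_H$, such that
\begin{equation}\label{eq:dpo}
G_H=G_K\cup G_L,\qquad G_M=G_K\cup G_R,\qquad G_K\cap G_L=G_I=G_K\cap G_R .
\end{equation}
\end{definition}

Equation~\eqref{eq:dpo} is read separately on productions, vertices, edges and
instructions. It spells out the DPO diagram of~\cite[\S5.4]{thesis}, whose
squares are required to be pushouts on each of these components.

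\section{Derivations in normal form grammars}\label{sec:normal}

We begin by turning normal form into a condition that can be checked on the
productions. We then use it to follow the degrees of wire-vertices through a
derivation.

\begin{definition}[Typing]
A \emph{typing} of a grammar is a map $\eta$ from nonterminal labels to sets of
types such that the initial label is sent to $\emptyset$, each nonterminal vertex
$x$ of a body has context $\eta(\lambda(x))$ in that body, and the triggers of
each $X$-production form the set $\eta(X)$.
\end{definition}

\begin{lemma}\label{lem:typing}
A reduced B-edNCE grammar is in normal form iff it has a typing. In that case,
every derivation step fires all instructions of the production applied.
\end{lemma}

\begin{proof}
Observe that if a step fires all instructions of a body $D$, then each vertex of
$D$ has the same context after the step as it has in $D$.

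($\Rightarrow$) Let $\eta(X)$ be the common context of the $X$-vertices in
sentential forms. It is empty for the initial label. A production $X\to D$ is
applied in some derivation, so neighbourhood preservation makes each element of
$\eta(X)$ a trigger of $D$. Each instruction of $D$ is fired somewhere, so its
trigger lies in $\eta(X)$. Hence the triggers form $\eta(X)$, and every
application of $X\to D$ fires all instructions. By the observation, each
nonterminal vertex $x$ of $D$ has context $\eta(\lambda(x))$ in $D$.

($\Leftarrow$) We show by induction that each nonterminal vertex $v$ of a
sentential form has context $\eta(\lambda(v))$. This holds at the start. When $v$
is replaced by $D$, its context is the set of triggers of $D$. So every edge at
$v$ fires an instruction, and every instruction is fired. The new nonterminal
vertices have the right contexts by the observation, and the old ones keep
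theirs. Thus the grammar is context consistent and neighbourhood preserving.
Since it is reduced, no instruction is useless.
\end{proof}

\begin{lemma}\label{lem:string}
Let $A$ be the result of a concrete derivation in a B-ESG grammar in normal form.
Then $\dec A$ is a string graph, and its inputs (outputs) are exactly the copies
of production inputs (outputs).
\end{lemma}

\begin{proof}
Call an instruction \emph{wire-bound} if it is attached to a wire-vertex or,
recursively, feeds a wire-bound instruction. We claim that in any step, each
wire-bound instruction $c$ of the production applied is fired by exactly one
edge. Lemma~\ref{lem:typing} gives at least one. Consider the earliest step at
which two edges fire such a $c$, and let $v$ be the vertex replaced. Both edges
arose when $v$ was created, from items at $v$ that feed $c$. By WC they arose
from the same item. That item must be an instruction fired by two edges, and it
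is wire-bound because it feeds $c$. This contradicts the choice of the step.

So a wire-vertex $w$ is created with the degree that it has in the grammar. If a
neighbour of $w$ is later replaced, each edge between them fires at least one
instruction by neighbourhood preservation, and at most one by W2. It is thus
exchanged for a single bridge in the same direction, and the degree of $w$ never
changes. By W1 this degree is at most one in each direction.

By N1 and N2, all edges of $A$ between node-vertices have encoding labels.
Decoding removes them, does not touch the old wire-vertices, and adds only
wire-vertices of degree $(1,1)$.
\end{proof}

\begin{corollary}\label{cor:rules}
If $B$ is a B-ESG rewrite rule, then $L(B)$ consists of string graph rewrite
rules.
\end{corollary}

\begin{proof}
Let $L\supseteq I\subseteq R$ come from a concrete derivation. By
Lemma~\ref{lem:string}, $\dec L$ and $\dec R$ are string graphs with the same
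inputs and the same outputs, and these are the vertices of the edgeless graph
$I$. By properness, no vertex is both an input and an output.
\end{proof}

\section{Rewriting B-ESG grammars}\label{sec:rewriting}

Throughout this section we fix a B-ESG rewrite $G_H\leadsto_B G_M$, with the
notation of Definition~\ref{def:rewrite}. Since $G_L$, $G_I$ and $G_R$ have the
same skeleton, \eqref{eq:dpo} shows that $G_H$, $G_K$ and $G_M$ also have the
same skeleton. Let $\eta_H$, $\eta_L$ and $\eta_R$ be typings of $G_H$, $G_L$ and
$G_R$. Subsection~\ref{sub:separate} proves the key lemma, and the two halves of
the theorem are deduced from it in Subsections~\ref{sub:pattern}
and~\ref{sub:admissible}.

\subsection{Labels separate the rule from its context}\label{sub:separate}

Call a nonterminal label \emph{internal} if it occurs in $G_L$, on a vertex or as
a left-hand side, and \emph{external} otherwise. We use the same words for
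nonterminal vertices and for productions, according to their labels.

\begin{lemma}[Separation]\label{lem:separate}\leavevmode
\begin{enumerate}
\item[(a)] The internal productions of $G_H$ are exactly the productions of
$G_L$.
\item[(b)] Internal vertices outside $G_I$ have label $S$. If the initial label
of $G_H$ is internal, it is $S$.
\item[(c)] In $G_K$, internal productions have no instructions and internal
vertices have no items.
\end{enumerate}
\end{lemma}

\begin{proof}
As $G_L$ is reduced, every internal label is a left-hand side in $G_L$, and every
internal label other than $S$ labels a vertex of $G_L$. So (a) follows from M2,
and (b) from M4 and M3.

No edge or instruction lies in both $G_K$ and $G_L$, because $G_I$ has none.
Hence M1 gives (c) for internal productions and for the nonterminal vertices of
$G_I$. Any other internal vertex has label $S$. Choose an $S$-production of
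$G_L$. By M1 it has the same triggers in $G_H$ as in $G_L$, so
$\eta_H(S)=\eta_L(S)=\emptyset$. Thus the vertex has no items, even in $G_H$.
\end{proof}

Combining (c) with \eqref{eq:dpo}, we see that each label draws all of its
connections from one side:
\begin{itemize}
\item[($*$)] In $G_H$ and $G_M$, the items at external vertices and the
instructions of external productions lie in $G_K$. The items at internal vertices
and the instructions of internal productions lie in $G_L$ and $G_R$,
respectively.
\end{itemize}

\begin{example}
In the running example of~\cite[\S5.4]{thesis}, the rule turns cliques into
stars, and the host generates a clique with a line of arbitrary length hanging
from each node. The labels that grow the clique are internal, and those that grow
the lines are external. The grammar $G_K$ makes the same choices as the host, but
produces only the lines.
\end{example}

\subsection{Rewrites yield a B-ESG pattern}\label{sub:pattern}

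\begin{proposition}\label{prop:pattern}
The pair $(G_H,G_M)$ is a B-ESG rewrite pattern.
\end{proposition}

\begin{proof}
\emph{Single edges and instructions.} Each edge or instruction of $G_M$ lies in
$G_R$ or in $G_K\subseteq G_H$. So $G_M$ is B-edNCE and satisfies N1 and N2.

\emph{Normal form.} The grammar $G_M$ is reduced, since this depends only on the
skeleton. Let $\eta$ agree with $\eta_R$ on internal labels and with $\eta_H$ on
external ones. By ($*$), external productions and vertices have the same
instructions and items as in $G_H$. Internal productions, and the nonterminal
vertices of $G_I$, have the same ones as in $G_R$. The remaining internal
vertices have label $S$ and no items, in agreement with $\eta_R(S)=\emptyset$.
The initial label is external or $S$, so $\eta$ sends it to $\emptyset$. Hence
$\eta$ is a typing, and $G_M$ is in normal form by Lemma~\ref{lem:typing}.

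\emph{W2 and WC.} By ($*$), the instructions of any one production lie all in
$G_R$ or all in $G_K$, which gives W2. Also by ($*$), the items at a nonterminal
vertex and all the instructions they feed lie on the same side. So a violation of
WC would lie wholly in $G_R$ or wholly in $G_K\subseteq G_H$, which is
impossible.

\emph{Wire-vertices.} A wire-vertex of $G_I$ has the same degree in $G_L$ as in
$G_R$, namely $(0,1)$ or $(1,0)$. Degrees add over the unions in \eqref{eq:dpo},
so every wire-vertex of $G_K$ has the same degree in $G_H$ as in $G_M$. Any other
wire-vertex of $G_H$ or $G_M$ lies in $G_L$ or $G_R$ but not in $G_I$, and so has
degree $(1,1)$. Thus $G_M$ inherits W1 and properness from $G_H$, and the two
grammars have the very same production inputs and outputs.
\end{proof}

\subsection{Rewrites are admissible}\label{sub:admissible}

We now show that the shape of \eqref{eq:dpo} persists through derivations.

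\begin{proposition}\label{prop:split}
Let $H$, $K$ and $M$ be obtained by running one derivation in $G_H$, $G_K$ and
$G_M$. Then there are instances $L_j\supseteq I_j\subseteq R_j$ of $B$, for
$1\leq j\leq n$, no two of which share a vertex, such that
\begin{equation}\label{eq:split}
H=K\cup\bigcup_j L_j,\qquad M=K\cup\bigcup_j R_j,\qquad
K\cap L_j=I_j=K\cap R_j .
\end{equation}
\end{proposition}

\begin{proof}
We use induction on the derivation, and maintain in addition that \emph{every
internal vertex of $K$ is isolated in $K$ and lies in some $I_j$}. To \emph{open}
an instance at an $S$-labelled vertex $z$ of $K$ is to add the instance whose
three graphs consist of $z$ alone. This preserves \eqref{eq:split}.

At the start there is one vertex. If it is external, take $n=0$. Otherwise its
label is $S$ by Lemma~\ref{lem:separate}(b), and we open an instance at it.

Suppose the next step replaces $v$ using a production $p$. Write $H^p$, $K^p$,
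$M^p$ for the fresh copies of its bodies, and likewise $L^p$, $I^p$, $R^p$ if $p$
is internal.

If $v$ is external, then $H^p=K^p=M^p$ and $v$ lies in no instance. So $v$ has
the same edges in $H$, $K$ and $M$, and the step makes the same change to all
three graphs. Everything it adds is fresh or has a fresh endpoint, so
\eqref{eq:split} holds with the same instances.

If $v$ is internal, then it is isolated in $K$ and lies in exactly one $I_j$. The
edges at $v$ in $H$ are therefore those in $L_j$, and by ($*$) the instructions
of $H^p$ are those of $L^p$. Hence $H[v/H^p]$ and $L_j[v/L^p]$ acquire the same
bridges. The same holds for $M[v/M^p]$ and $R_j[v/R^p]$, while $K[v/K^p]$
acquires none. Replace the $j$th instance by
\[
L_j[v/L^p]\;\supseteq\; I_j[v/I^p]\;\subseteq\; R_j[v/R^p].
\]
Then \eqref{eq:split} holds on the old vertices and edges by induction, on the
fresh bodies by \eqref{eq:dpo}, and on the bridges by what we have just seen.

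In both cases the surviving internal vertices stay isolated in $K$, and the new
ones are isolated by Lemma~\ref{lem:separate}(c). A new internal vertex that is
not yet in an instance has label $S$ by Lemma~\ref{lem:separate}(b), and we open
an instance at it.
\end{proof}

\begin{theorem}[Zamdzhiev {\cite[\S5.4.3]{thesis}}]\label{thm:main}
Let $G_H\leadsto_B G_M$ be a B-ESG rewrite. Then $(G_H,G_M)$ is a B-ESG rewrite
pattern, and it is admissible with respect to $L(B)$. That is, for every
instantiation $(F,F')$ there are string graph rewrite rules
$s_1,\dots,s_n\in L(B)$ and string graphs $F_0,\dots,F_n$ with
\[
F=F_0\leadsto_{s_1}F_1\leadsto_{s_2}\cdots\leadsto_{s_n}F_n=F' .
\]
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{prop:pattern}. Let $F=\dec H$ and $F'=\dec M$
come from a concrete derivation, and apply Proposition~\ref{prop:split}. The
instances contain no nonterminal vertices, so
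$s_j=(\dec{L_j}\supseteq I_j\subseteq\dec{R_j})$ lies in $L(B)$. It is a string
graph rewrite rule by Corollary~\ref{cor:rules}. By \eqref{eq:decode}, the
instances remain disjoint and \eqref{eq:split} remains true after decoding. Put
\[
F_j=\dec K\cup\bigcup_{i\leq j}\dec{R_i}\cup\bigcup_{i>j}\dec{L_i},\qquad
C_j=\dec K\cup\bigcup_{i<j}\dec{R_i}\cup\bigcup_{i>j}\dec{L_i}.
\]
Then $F_0=F$ and $F_n=F'$. Moreover,
\[
F_{j-1}=C_j\cup\dec{L_j},\qquad F_j=C_j\cup\dec{R_j},\qquad
C_j\cap\dec{L_j}=I_j=C_j\cap\dec{R_j},
\]
which says that $F_{j-1}\leadsto_{s_j}F_j$.

Finally, $F$ and $F'$ are string graphs by Lemma~\ref{lem:string}. A vertex of
$F_j$ has the same incident edges as in $F'$ if it lies in some $\dec{R_i}$ with
$i\leq j$, and the same as in $F$ otherwise. So each $F_j$ is a string graph too.
\end{proof}

\subsection{Discussion}

Besides saturation, the definition of a rewrite in~\cite{thesis} imposes
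\emph{partially adhesive conditions}, which ensure that \eqref{eq:dpo} can be
met. These turn out to be automatic. Given a saturated matching, form $G_K$ by
deleting from $G_H$ everything that lies in $G_L$ but not in $G_I$; by M1 nothing
is left dangling. Glue $G_R$ to it along $G_I$. Then \eqref{eq:dpo} can fail only
if $G_K$ and $G_R$ share an edge or an instruction. By M1 they share no
instruction, and a shared edge would join two wire-vertices of $G_I$. Its source
would not be a production output of $G_R$, and hence not one of $G_L$. It would
then have an outgoing item in $G_L$ and another in $G_K$, contrary to W1 for
$G_H$. So every saturated matching gives a rewrite to which
Theorem~\ref{thm:main} applies.

\section{Related work}\label{sec:related}

The framework and Theorem~\ref{thm:main} are due to Zamdzhiev~\cite{thesis}, who
built on the more restricted grammar transformations of~\cite{kz}. His later
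paper~\cite{framework} outlines the argument through commutation of rewriting
with substitution, and refers to the thesis for the details. We know of no other
proof.

Several of our ingredients have counterparts in the thesis. The map $\eta$ and
the division into two cases for wire-consistency appear in~\cite[\S5.4.1]{thesis}.
The facts in Lemma~\ref{lem:string} and Corollary~\ref{cor:rules} are proved
in~\cite[\S4.2 and \S5.3]{thesis}. The instances found by
Proposition~\ref{prop:split} correspond to the maximal matched subtrees
of~\cite[\S5.2.2]{thesis}. Our contribution is to isolate
Lemma~\ref{lem:separate}(c) as the reason for both halves of the theorem, and to
run the whole derivation in $G_K$. This supplies one context for all the concrete
rewrites, so that no match has to be transported or extended.

Context consistent and neighbourhood preserving grammars come from the theory of
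boundary graph grammars~\cite{rw,compare,er}, and Lemma~\ref{lem:typing} only
unfolds these notions. Running one derivation in two grammars goes back to
Pratt's pair grammars~\cite{pratt}. Applying disjoint matches one after another,
as in the last proof, is the simplest case of parallel independence in DPO
rewriting~\cite{eept}.

\section{Conclusion and future work}

We have reproved the admissibility of B-ESG rewriting from one property of
saturated matchings: each nonterminal label takes its connections either from the
rule or from the context. The proof of Proposition~\ref{prop:split} uses nothing
beyond \eqref{eq:dpo} and Lemma~\ref{lem:separate}. In particular, it does not
use the absence of edges between nonterminal vertices. It may therefore help in
extending the theorem to confluent edNCE grammars, a question raised
in~\cite[\S2.5.2]{thesis}. The main remaining task would be to find a substitute
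for the typings of Section~\ref{sec:normal}.

\end{document}
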